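\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mci}{\mathcal{I}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mbbh}{\mathbb{H}}
\newcommand{\mbbt}{\mathbb{T}}
\newcommand{\mbbg}{\mathbb{G}}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\tz}{\theta_0}
\newcommand{\tes}{\hat\theta_n}
\newcommand{\pil}{\check\theta_n}
\newcommand{\lx}{X^\star}
\newcommand{\ly}{Y^\star}
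\newcommand{\cx}{\check X}
\newcommand{\bT}{\overline\Theta}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\scl}{\xrightarrow{\mathcal{L}_s}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\title[Volatility inference under many spikes and jumps]{Optimal inference for volatility under a growing number of spikes and jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study estimation of a parametric diffusion coefficient in a semimartingale regression model sampled $n$ times over a fixed period, when $m$ records of the covariate and the response are arbitrarily falsified and the response has $q$ jumps. For bounded $m$ and $q$, Eguchi and Masuda proved asymptotic mixed normality of two robustified Gaussian quasi-likelihood estimators. We obtain their conclusion, including efficiency, for $m+q=o(\sqrt n)$ and for all summable jumps, and we show that no estimator can enlarge the range $m+q=o(\sqrt n)$. Beyond this range we prove that the minimax rate is
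\[
\frac{m+q+\sqrt n}{n\log\{e+m/(q+\sqrt n)\}}.
\]
The rate is attained without knowledge of $m$, and the lower bound holds for non-anticipating contamination. In typical models the parameter remains consistently estimable when any fixed proportion below one half of the records is falsified.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $d$-dimensional response process
\begin{equation}\label{model}
\ly_t=\ly_0+\int_0^t\mu_s\,ds+\int_0^tS(\lx_s,\theta)^{1/2}dw_s+J_t,\qquad t\in[0,T],
\end{equation}
whose diffusion matrix is a known function of a covariate process $\lx$ and an unknown parameter $\theta$. The pair $(\lx,\ly)$ is recorded at the times $t_j=jT/n$, with $T$ fixed. Two kinds of contamination hinder the estimation of $\theta$: the jumps $J$, which shift the path permanently, and spikes, which falsify individual records. Without them, the Gaussian quasi-likelihood gives an asymptotically mixed normal and efficient estimator \cite{GJ,Gob,UY}. Earlier work on contaminated data falls into three groups.

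\begin{itemize}
\item \textit{Threshold methods.} Local \cite{SY} and global \cite{IY} filters remove finite-activity jumps from the quasi-likelihood. For integrated volatility, the minimax rate as a function of the jump activity is studied in \cite{JR}, and finitely many spikes are allowed in \cite{COP}.
\item \textit{Divergence-based methods.} The divergences of \cite{BHHJ} and \cite{FE} were applied to diffusions in \cite{LS,NS}. The work closest to ours is that of Eguchi and Masuda \cite{EM}; see also \cite{EM2}. In the model \eqref{model}, they prove that the density-power and the H\"older-based Gaussian quasi-maximum-likelihood estimators are asymptotically mixed normal, and efficient if the tuning parameter tends to zero slowly. Their jumps and spikes are finite in number, adapted, and subject to moment and conditional-probability bounds. In their simulations, however, a fixed proportion of the data is contaminated.
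\item \textit{Many outliers.} For an independent Gaussian sample with a proportion $\epsilon$ of arbitrary outliers, the minimax rate for the variance is $n^{-1/2}+\epsilon$ \cite{CGR}. A logarithm is gained, by deconvolution, when the outliers are additive and independent of the noise \cite{CCNT,KG}. Recovery of a state trajectory under arbitrary corruption at random times is treated in \cite{CKMY}.
\end{itemize}

Our objective is to determine how much contamination the theorem of \cite{EM} can bear, and what can be achieved when there is more. Let $m$ be the number of spikes and $q$ the number of jumps. Theorem \ref{thm:amn} gives the limit laws of \cite{EM} for $m+q=o(\sqrt n)$. The spikes may have any size and may depend on the whole path, the response may have any summable jumps, and the covariate may have jumps of infinite variation. Theorem \ref{thm:rate} gives an estimator with the rate
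\begin{equation}\label{rate}
r_n(m,q):=\frac{m+q+\sqrt n}{n\log\{e+m/(q+\sqrt n)\}}
\end{equation}
for all $m$ up to an explicit fraction of $n$, which is $1/2$ in typical models. Theorem \ref{thm:low} shows that the range $o(\sqrt n)$, the rate \eqref{rate} and the fraction $1/2$ cannot be improved, even for adapted contamination.

Spikes and jumps play the same role in \cite{EM}, but not in \eqref{rate}. A fixed proportion of jumps rules out consistency, whereas a fixed proportion of spikes permits the rate $1/\log n$. Unlike the gain in \cite{CCNT,KG}, this one requires no independence between the outliers and the noise. It comes from the fact that a Brownian path carries its variance at many time scales.

Section \ref{sec:model} sets up the model. Section \ref{sec:est} defines the estimators and states the theorems. Appendix \ref{app:block} constructs the statistic behind the upper bound, and Appendices \ref{app:rate} to \ref{app:low} contain the proofs of the theorems.

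\subsection*{Basic notation and convention}
The positive constants $C$ and $c$ may change from line to line. They do not depend on $n$, on the block length $K$, on the tuning parameter $\lam_n$, or on the contamination; $a\lesssim b$ means $a\le Cb$. We put $h=T/n$, $\D_j\xi=\xi_{t_j}-\xi_{t_{j-1}}$, $\int_j=\int_{t_{j-1}}^{t_j}$ and $E^{j-1}=E[\,\cdot\,|\mcf_{t_{j-1}}]$. We write $|\cdot|_1$ for the $\ell^1$-norm, $\|\cdot\|_k$ for the $L^k$-norm, $A[u]$ and $A[u^{\otimes2}]$ for linear and quadratic forms, and $\phi(\cdot;\Sigma)$ for the $N(0,\Sigma)$-density. The vector $W=(W_0,\dots,W_{K-1})$ is a random walk with $W_0=0$ and $N(0,1)$ steps, whose length is clear from the context. The arrow $\scl$ denotes stable convergence in law.

\section{Regression model with many contaminations}\label{sec:model}

\subsection{Setup and assumptions}
We work on a filtered space $(\Omega,\mcf,(\mcf_t)_{t\le T},P)$ with the usual conditions and $\mcf=\mcf_T$. It carries a $d$-dimensional Wiener process $w$ and a $d'$-dimensional process $\lx$. The model \eqref{model} holds with $\theta=\tz\in\Theta$, where $\Theta\subset\R^p$ is bounded, open and convex. By L\'evy's characterization, the form $\sigma(\lx_s,\theta)dw_s$ with a rectangular $\sigma$, used in \cite{EM}, reduces to \eqref{model} with $S=\sigma\sigma^\top$. We observe
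\[
X_{t_j}=\lx_{t_j}+\Upsilon'_j,\qquad Y_{t_j}=\ly_{t_j}+\Upsilon_j,\qquad j=0,\dots,n.
\]
The process $J$ and the spikes $\Upsilon_j,\Upsilon'_j$ may depend on $n$ and need not be adapted. They enter our conditions only through
\[
M_n:=\#\{j:(\Upsilon_j,\Upsilon_j')\ne0\},\qquad Q_n:=\sum_{j=1}^n1\wedge\frac{|\D_jJ|}{\sqrt h}.
\]
If $J$ is a step process, $Q_n$ is at most its number of jumps. If $J$ does not depend on $n$ and is the sum of its absolutely summable jumps, then $\sqrt h\,Q_n\le\sum_s\sqrt h\wedge|\D J_s|\to0$ by dominated convergence, so $Q_n=o(\sqrt n)$ a.s.

\begin{ass}[Diffusion coefficient]\label{A1}
The function $S$ is of class $\mathcal C^2$ on $\R^{d'}\times\Theta$. Together with its derivatives up to order two it extends continuously to $\R^{d'}\times\bT$, and it is positive definite there.
\end{ass}

\begin{ass}[Drift and covariate]\label{A2}
The processes $\mu$ and $\lx$ do not depend on $n$, and $\mu$ is progressively measurable and locally bounded. Moreover $\lx=\cx+J'$, where $J'$ is an adapted c\`adl\`ag step process with $N'<\infty$ jumps, and $\cx$ is an It\^o semimartingale with jumps of size at most one. The differential characteristics $(b',c',F')$ of $\cx$ make $|b'_t|+|c'_t|+\int|x|^2F'_t(dx)$ locally bounded.
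\end{ass}

The covariate may contain components of $\ly$, so stochastic differential equations are covered. Put $S^\star_t=S(\lx_t,\tz)$ and $\Xi_{t,k}=(S_t^\star)^{-1}\p_{\theta_k}S(\lx_t,\tz)$. The Fisher information $\mci$ has the entries $\mci_{kl}=(2T)^{-1}\int_0^T\tr(\Xi_{t,k}\Xi_{t,l})dt$.

\begin{ass}[Identifiability]\label{A3}
Almost surely, $\mci$ is positive definite and $\Leb\{t:S(\lx_t,\theta)\ne S^\star_t\}>0$ for every $\theta\in\bT\setminus\{\tz\}$.
\end{ass}

\begin{ass}[Amount of jumps]\label{A4}
We have $Q_n=O_p(q_n+\sqrt n)$ for a known sequence $0\le q_n=o(n)$.
\end{ass}

The default choice $q_n=0$ covers every fixed process $J$ of finite variation. We set $\ve_n:=(q_n+\sqrt n)/n$. The number of spikes that can be tolerated depends on the fraction of time during which the data are informative:
\[
\pi^\star:=\frac1T\min\Big\{\inf_{\theta\in\bT\setminus\{\tz\}}\Leb\{t:S(\lx_t,\theta)\ne S_t^\star\},\ \inf_{|u|=1}\Leb\{t:\p_\theta S(\lx_t,\tz)[u]\ne0\}\Big\}.
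\]
Lemma \ref{lem:signal} shows that $\pi^\star>0$ a.s. We have $\pi^\star=1$ if $S$ does not depend on $x$. We also have $\pi^\star=1$ if $S(x,\theta)=\exp(\theta^\top x)$ and $\lx$ spends no time in any hyperplane, as in the first simulation model of \cite{EM}.

\subsection{Preliminary observation}\label{sec:toy}
This subsection is for motivation only. Take $\ly=\sqrt\theta\,w$ with $d=1$, and add an independent $N(0,ah)$ spike to every third record. Two thirds of the increments now have variance $(\tz+a)h$, which biases a quasi-likelihood built on single increments. Yet the increments over three steps between clean records are intact.

To bias the increments at lag $k$, one needs either runs of about $k$ spikes or spikes of size about $\sqrt{kh}$. Both stand out at much smaller lags, and both are negligible at much larger ones. So the $m$ spikes must be shared among the dyadic lags, and a statistic that uses all lags up to $K$ should have a bias of order $m/(n\log K)$. A jump, in contrast, affects a whole block of $K$ records. This suggests the error $\{m+K(q+\sqrt n)\}/(n\log K)$, whose minimum over $K\ge2$ is of the order \eqref{rate}.

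\section{Estimators and main results}\label{sec:est}

\subsection{A multiscale pilot estimator}
The following proposition makes the preceding observation rigorous.

\begin{prop}\label{prop:block}
There are absolute constants $K_*\ge4$ and $C$ such that, for every power of two $K\ge K_*$, some function $\Psi_K:\R^K\to[-1,1]$ has the following properties.
\begin{enumerate}
\item For all $y,z\in\R^K$ and $c\in\R$,
\[
|\Psi_K(y)-\Psi_K(z)|\le\frac2K\sum_{i=0}^{K-1}1\wedge\big(C|y_i-z_i-c|\big).
\]
\item The function $\psi_K(t):=E\,\Psi_K(e^tW)$ vanishes at $0$, and
\[
\sgn(t)\,\psi_K(t)\ge\frac{(|t|\wedge1)\log K}{(|t|\wedge1)\log K+C},\qquad t\in\R.
\]
\end{enumerate}
\end{prop}

Thus one falsified coordinate moves $\Psi_K$ by at most $2/K$, while the mean of $\Psi_K$ responds to a change of scale with a slope of order $\log K$.

Let $v$ range over the vectors $e_a+e_b$, $1\le a\le b\le d$, where $(e_a)$ is the standard basis of $\R^d$. Put $\ell_v(x,\theta)=\frac12\log S(x,\theta)[v^{\otimes2}]$ and $\ell=(\ell_v)_v$. The map $S\mapsto\ell$ is injective, and so is its differential. For $\theta\ne\theta'$ and $y=(y_i)_{i<K}\in(\R^d)^K$, define
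\[
\tau(x,y;\theta,\theta'):=\sum_v\frac{\ell_v(x,\theta)-\ell_v(x,\theta')}{|\ell(x,\theta)-\ell(x,\theta')|_1+|\theta-\theta'|/\log K}\,
\Psi_K\Big(e^{-\{\ell_v(x,\theta)+\ell_v(x,\theta')\}/2}\,(v^\top y_i)_{i}\Big).
\]
This number lies in $[-1,1]$, and positive values favor $\theta$ over $\theta'$.

Split the indices into the blocks $I_b=\{bK,\dots,bK+K-1\}$, $0\le b<N:=\lfloor n/K\rfloor$, and put $y_b=(h^{-1/2}Y_{t_j})_{j\in I_b}$. Let $A_b(\theta,\theta')$ be the median of the $2K+1$ numbers
\begin{equation}\label{median}
\tau(X_{t_j},y_b;\theta,\theta')\quad(j\in I_b),\qquad 1-2i/K\quad(i=0,\dots,K).
\end{equation}
Padding a median with fixed values is a device from voting theory \cite{Mou}; here it protects against covariate spikes. The statistic $\mbbt_K:=N^{-1}\sum_bA_b$ is antisymmetric in $(\theta,\theta')$.

Let $\mck_n$ be the set of powers of two $K\ge K_*$ with $K^2\ve_n<1$. We say that $\theta$ \emph{beats} $\theta'$ if for some $K\in\mck_n$,
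\[
\mbbt_K(\theta,\theta')>K^2\ve_n\quad\text{and}\quad\mbbt_{K'}(\theta,\theta')>-K'^2\ve_n\ \text{ for all }K'\in\mck_n,\ K'>K.
\]
Two points cannot beat each other. The \emph{pilot estimator} $\pil$ is a minimizer over $\bT$ of
\[
\mathcal R(\theta):=\sup\{|\theta'-\theta|:\theta'\in\bT\text{ beats }\theta\},\qquad\sup\emptyset:=0.
\]
The relation is open, so $\mathcal R$ is lower semicontinuous jointly in $\theta$ and the data, and a measurable minimizer exists. This construction follows the estimation by pairwise tests of Le Cam and Birg\'e \cite{Bir}, with a choice of $K$ in the spirit of Lepski \cite{Lep}.

\subsection{Robustified Gaussian quasi-likelihoods}
For $\lam>0$ put $\mathsf d=\det S(x,\theta)$ and $\mathsf e=\exp(-\lam S(x,\theta)^{-1}[y^{\otimes2}]/2)$. Up to the factor $(2\pi)^{-d\lam/2}$, the summands of the density-power and the H\"older-based quasi-likelihoods of \cite{EM} are, respectively,
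\[
\zeta(x,y,\theta;\lam)=\mathsf d^{-\lam/2}\Big\{\frac{\mathsf e}\lam-(1+\lam)^{-1-d/2}\Big\},\qquad
\zeta(x,y,\theta;\lam)=\mathsf d^{-\lam/(2+2\lam)}\,\frac{\mathsf e}\lam .
\]
Everything below holds for either choice. Since we impose no bound on the covariate spikes, we discard the records that lie far outside the range of the others. Let $\hat R_n-1$ be the $\lceil\sqrt n\rceil$-th largest of $|X_{t_0}|,\dots,|X_{t_{n-1}}|$, and put
\begin{equation}\label{H}
\mbbh_n(\theta):=\sum_{j=1}^n\zeta\big(X_{t_{j-1}},h^{-1/2}\D_jY,\theta;\lam_n\big)\,I\big(|X_{t_{j-1}}|\le\hat R_n\big).
\end{equation}
Fix $a_n\to\infty$, arbitrarily slowly, with $a_n\ve_n\to0$. We define $\tes$ as a measurable maximizer of $\mbbh_n$ over $\{\theta\in\bT:|\theta-\pil|\le a_n\ve_n\}$.

The $\theta$-derivatives of $\zeta$ extend continuously to $\lam=0$, where they become those of $\log\phi(y;S(x,\theta))$. For $\lam\ge0$ let
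\begin{align*}
\Gamma_0(\lam)&:=-\frac1T\int_0^T\!\!\int\p_\theta^2\zeta(\lx_t,y,\tz;\lam)\,\phi(y;S^\star_t)\,dy\,dt,\\
\Sigma_0(\lam)&:=\frac1T\int_0^T\!\!\int\big\{\p_\theta\zeta(\lx_t,y,\tz;\lam)\big\}^{\otimes2}\phi(y;S^\star_t)\,dy\,dt.
\end{align*}
Then $\Gamma_0(0)=\Sigma_0(0)=\mci$, and $\Gamma_0(\lam)$ is positive definite by \eqref{Gamma} below.

\subsection{Main results}

\begin{thm}[Asymptotic mixed normality]\label{thm:amn}
Suppose that Assumptions \ref{A1} to \ref{A4} hold, that $0<\lam_n\to\lam\in[0,\infty)$, and that
\begin{equation}\label{cond}
\frac{M_n+Q_n+N'}{\lam_n\sqrt n}\cip0.
\end{equation}
Then, with $\eta\sim N_p(0,I_p)$ independent of $\mcf$,
\[
\sqrt n(\tes-\tz)\scl\Gamma_0(\lam)^{-1}\Sigma_0(\lam)^{1/2}\eta.
\]
For $\lam=0$ the limit is $\mci^{-1/2}\eta$. If in addition $\max_j|X_{t_j}|=O_p(1)$, the same holds for the estimators of \cite{EM}, which maximize \eqref{H} without the indicators over all of $\bT$.
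\end{thm}

In the setting of \cite{EM} the numerator of \eqref{cond} is bounded in probability, so $\lam_n\sqrt n\to\infty$ suffices. Whenever the numerator is $o_p(\sqrt n)$, some sequence $\lam_n\to0$ satisfies \eqref{cond} and gives the efficient limit.

\begin{thm}[Rate for any number of spikes]\label{thm:rate}
Under Assumptions \ref{A1} to \ref{A4}, for every $\gamma>0$,
\[
\frac{|\pil-\tz|}{r_n(M_n,q_n)}\,I\Big(\frac{2M_n}n\le\pi^\star-\gamma\Big)=O_p(1).
\]
If $M_n=o_p(n)$, the indicator can be dropped.
\end{thm}

Since $|\tes-\pil|\le a_n\ve_n$, the estimator $\tes$ has the same rate whenever $r_n\ge a_n\ve_n$, and otherwise loses at most the factor $a_n$.

For the lower bounds, let $\lx$ be non-random and bounded, let $\mu=0$ and $\ly_0=0$, and let $\mcf_0$ contain a sequence of independent uniform random variables. Denote by $\mathcal A_n(m,q)$ the class of contaminations such that $\Upsilon'\equiv0$, each $\Upsilon_j$ is $\mcf_{t_j}$-measurable, $M_n\le m$, and $J$ is an adapted step process with at most $q$ jumps.

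\begin{thm}[Optimality]\label{thm:low}
In this setting, under Assumption \ref{A1}, the following hold for every $\tz\in\Theta$.
\begin{enumerate}
\item There is $c>0$ such that for all $n$, all integers $0\le m,q\le n$ and every estimator $\tilde\theta$,
\[
\sup_{|\theta-\tz|\le2c\,r_n(m,q)}\ \sup_{\mathcal A_n(m,q)}P_\theta\big[|\tilde\theta-\theta|\ge c\,r_n(m,q)\big]\ge\frac14.
\]
\item If $\limsup_n(m_n+q_n)/\sqrt n>0$, there are no estimators $\tilde\theta_n$ and no matrix $V$ such that $\sqrt n(\tilde\theta_n-\theta_n)$ converges in law to $N_p(0,V)$ under every sequence $\theta_n=\tz+u/\sqrt n$, $u\in\R^p$, and all contaminations in $\mathcal A_n(m_n,q_n)$.
\item If $m\ge n/2$, any two parameter values yield the same law of the sample for suitable contaminations in $\mathcal A_n(m,0)$.
\end{enumerate}
\end{thm}

\begin{rem}
For a non-random covariate, the proofs of Theorems \ref{thm:amn} and \ref{thm:rate} apply unchanged along any sequence of true values $\theta_n\to\tz$. Indeed, the moment bounds are uniform in the true value, and the quantity $\pi_\kappa$ of Lemma \ref{lem:signal} is lower semicontinuous in it. Hence $r_n(m,q)$ is the local minimax rate for $q=o(n)$ and $m\le(\pi^\star-\gamma)n/2$, whether or not the contamination is required to be adapted. Likewise, $m+q=o(\sqrt n)$ is exactly the range in which a locally uniform centered normal limit is possible.
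\end{rem}

\begin{rem}
Some questions remain open. The spikes in Theorem \ref{thm:low}(1) depend on the past of the path, as the assumptions of \cite{EM} allow; we do not determine the rate for spikes that are independent of the path. The fraction $\pi^\star/2$ is shown to be optimal only when $\pi^\star=1$. The pilot estimator adapts to $M_n$ but needs the bound $q_n$. Finally, $\Psi_K$ is defined through repeated infima, and we make no claim that it can be computed quickly.
\end{rem}

\appendix

\section{Proof of Proposition \ref{prop:block}}\label{app:block}

\subsection{A class of Lipschitz functions}
For $y,z\in\R^K$ let
\[
\rho_K(y,z):=\inf_{a\in[0,1],\,c\in\R}\frac1K\sum_{i=0}^{K-1}1\wedge|y_i-az_i-c|.
\]
This is not symmetric, but $\rho_K(y,y)=0$ and $\rho_K(x,z)\le\rho_K(x,y)+\rho_K(y,z)$. For $a\in[0,1]$ we also have $\rho_K(ay,y)=0$ and $\rho_K(ay,az)\le\rho_K(y,z)$.

Let $\mcg_K$ be the class of $g:\R^K\to[0,1]$ with $g(y)-g(z)\le\rho_K(y,z)$ for all $y,z$. Each $g\in\mcg_K$ is continuous, is unchanged when a constant is added to all coordinates, and satisfies $g(ay)\le g(y)$ for $a\in[0,1]$. The class is closed under maxima, minima and the map $g\mapsto g(a\,\cdot)$ for $a\in[0,1]$. Define
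\[
D_K(\del):=\sup_{g\in\mcg_K}\big\{Eg(W)-Eg(e^{-\del}W)\big\},\qquad\del\ge0.
\]
This is the dual form of a transport distance of the type of Ornstein's $\bar d$ \cite{Orn}. We record three facts.
\begin{itemize}
\item $D_K$ is nondecreasing, and it is subadditive in $\del$ because $g(e^{-\del}\cdot)\in\mcg_K$.
\item $D_{2K}\ge D_K$, by averaging $g$ over the two halves of a vector.
\item $D_2(1)>0$, as the function $g(y)=\frac12(1\wedge|y_1-y_0|)$ shows.
\end{itemize}

\subsection{Combining time scales}
The next lemma says that the information at fine and at coarse scales adds up.

\begin{lem}\label{lem:mult}
For all integers $k,G\ge1$ and all $\del\ge0$,
\[
1-D_{k^2G^2}(\del)\le\{1-D_k(\del)\}^2+4G^{-1/2}.
\]
\end{lem}

\begin{proof}
Put $K=k^2G^2$ and $L=kG$. Fix $g\in\mcg_k$, and write $\beta=Eg(W)$, $\beta'=Eg(e^{-\del}W)$ and $\omega=\beta-\beta'\in[0,1]$.

Split $\{0,\dots,K-1\}$ into $L$ cells $B_\nu=\{\nu L,\dots,\nu L+L-1\}$, and each cell into $G$ consecutive pieces of length $k$. For $y\in\R^K$, let $\bar g_\nu(y)$ be the average of $g$ over the pieces of $B_\nu$. At the coarse scale, let
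\[
y^{(r)}:=\big(y_{(r+bG)L}/\sqrt{LG}\big)_{0\le b<k},\qquad\tilde g(y):=\frac1G\sum_{r=0}^{G-1}g(y^{(r)}).
\]
Up to an additive constant, $W^{(r)}$ is again a standard walk. Hence $E\tilde g(W)=\beta$ and $E\tilde g(e^{-\del}W)=\beta'$.

Fix $y,z\in\R^K$, $a\in[0,1]$ and $c\in\R$. Put $u_i=y_i-az_i-c$ and
\[
\alpha_\nu:=\frac1L\sum_{i\in B_\nu}(1-|u_i|)_+,\qquad\chi_\nu:=\big(1-|u_{\nu L}|/\sqrt{LG}\big)_+.
\]
Applying $g\in\mcg_k$ to the pieces and to the coarse vectors gives
\begin{gather*}
\alpha_\nu\le1-\bar g_\nu(y)+\bar g_\nu(z)\le1-\omega+|\bar g_\nu(y)-\beta|+|\bar g_\nu(z)-\beta'|,\\
\frac1L\sum_\nu\chi_\nu\le1-\tilde g(y)+\tilde g(z).
\end{gather*}
If $i\in B_\nu$ and $|u_i|<1$, then $1-\chi_\nu\le(1+|y_i-y_{\nu L}|+|z_i-z_{\nu L}|)/\sqrt{LG}$. Write $\alpha_\nu=\alpha_\nu\chi_\nu+\alpha_\nu(1-\chi_\nu)$, average over $\nu$, and take the supremum over $(a,c)$. This yields
\[
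1-\rho_K(y,z)\le(1-\omega)\{1-\tilde g(y)+\tilde g(z)\}+\mathcal E_\beta(y)+\mathcal E_{\beta'}(z)+G^{-1/2},
\]
where
\[
\mathcal E_\beta(y):=\frac1L\sum_\nu\Big\{|\bar g_\nu(y)-\beta|+\frac1L\sum_{i\in B_\nu}\frac{|y_i-y_{\nu L}|}{\sqrt{LG}}\Big\}.
\]
In other words, $\Phi(y)-\Phi'(z)\le\rho_K(y,z)$ for
\[
\Phi:=\omega+(1-\omega)\tilde g-\mathcal E_\beta-G^{-1/2},\qquad\Phi':=(1-\omega)\tilde g+\mathcal E_{\beta'}.
\]

Define $f(y)=\inf_z\{\Phi'(z)+\rho_K(y,z)\}$. Then $\Phi\le f\le\Phi'$, and $f-\inf f\in\mcg_K$ by the triangle inequality. Each $\bar g_\nu(W)$ is an average of $G$ i.i.d.\ variables in $[0,1]$, and $E|W_i-W_{\nu L}|\le\sqrt L$ for $i\in B_\nu$. So $E\mathcal E_\beta(W)\le\frac32G^{-1/2}$, and the same bound holds for $E\mathcal E_{\beta'}(e^{-\del}W)$. Therefore
\[
D_K(\del)\ge E\Phi(W)-E\Phi'(e^{-\del}W)\ge\omega+(1-\omega)\omega-4G^{-1/2}.
\]
Let $\omega\uparrow D_k(\del)$.
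\end{proof}

\begin{lem}\label{lem:decay}
There is an absolute constant $C_0$ such that $1-D_{2^s}(\del)<C_0/(s\del)$ for all integers $s\ge1$ and all $\del\in(0,1]$.
\end{lem}

\begin{proof}
Let $\mathsf O(s,\del):=D_{2^s}(\del)/\{1-D_{2^s}(\del)\}\in[0,\infty]$, which is nondecreasing in both arguments. If $\mathsf O(s,\del)\ge u>0$, then
\begin{equation}\label{odds}
\mathsf O(s,\del/4)\ge\frac u{4+3u},\qquad\mathsf O(s',\del)\ge2u\quad\text{for some }s'\le2s+C(1+|\log u|).
\end{equation}
The first inequality follows from subadditivity. For the second, note that
\[
\frac1{1+2u}-\frac1{(1+u)^2}=\frac{u^2}{(1+2u)(1+u)^2}\ge\frac{u^2\wedge u^{-1}}{12},
\]
and apply Lemma \ref{lem:mult} with $k=2^s$ and the least power of two $G$ for which $4G^{-1/2}$ does not exceed the last quantity.

Start from $s_0=1$ and $u_0=1\wedge\mathsf O(1,1)>0$, and apply the two parts of \eqref{odds} alternately. We obtain $\mathsf O(s_i,4^{-i})\ge u_i$ with $1/u_{i+1}=2/u_i+3/2$. Hence $c2^{-i}\le u_i\le2^{-i}$. It follows that $s_{i+1}\le2s_i+C(1+i)$, and so $s_i\le C2^i$.

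Next keep $\del=4^{-i}$ fixed and apply the second part of \eqref{odds} repeatedly. We obtain $\mathsf O(s_{i,l},4^{-i})\ge2^lu_i$, with $s_{i,0}=s_i$ and $s_{i,l+1}\le2s_{i,l}+C(1+i+l)$. So, for an absolute constant $C_1$,
\[
\mathsf O(s,4^{-i})\ge c2^{l-i}\qquad\text{whenever }s\ge C_12^{i+l},\quad i,l\ge0.
\]
If $s\del\ge4C_1$, choose $i$ with $4^{-i}\le\del<4^{1-i}$, and then the largest $l\ge0$ with $C_12^{i+l}\le s$. This gives $\mathsf O(s,\del)\ge cs\del/(8C_1)$, which implies the claim. If $s\del<4C_1$, the claim is trivial for $C_0\ge4C_1$.
\end{proof}

\subsection{Construction of $\Psi_K$}
Let $K=2^s$ and $\del_0=16C_0/s$, and choose $K_*$ so that $\del_0\le1$ for $K\ge K_*$. Put $\del_l=2^l\del_0$ for all $l\ge0$ with $\del_l\le1$. By Lemma \ref{lem:decay}, there are $g_l\in\mcg_K$ such that
\[
1-Eg_l(W)\le2^{-l-4},\qquad Eg_l(e^{-\del_l}W)\le2^{-l-4}.
\]
Let $\underline g_l=g_l(e^{-\del_l}\cdot)\le g_l$. Start from $g=0$ and, for $l=0,1,\dots$ in turn, replace $g$ by $g_l\wedge(\underline g_l\vee g)$. The final function $g$ belongs to $\mcg_K$, and for every $l$,
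\[
\underline g_l\wedge\min_{l'>l}g_{l'}\le g\le g_l\vee\max_{l'>l}\underline g_{l'}.
\]
The function $f(t):=Eg(e^tW)$ is continuous and nondecreasing. By the last two displays, $1-f(\del_l)$ and $f(-\del_l)$ are at most $2^{-l-3}$. Hence
\begin{equation}\label{tails}
f(-\del_0)\vee\{1-f(\del_0)\}\le\frac18,\qquad f(-t)\vee\{1-f(t)\}\le\frac{\del_0}{4(t\wedge1)}\quad(t\ge\del_0).
\end{equation}

Let $\bar f(t)$ be the average of $f$ over $[t-4\del_0,t+4\del_0]$. Then $\bar f(2\del_0)\ge\frac58\cdot\frac78>\frac12$, and similarly $\bar f(-2\del_0)<\frac12$. So $\bar f(t^*)=\frac12$ for some $|t^*|\le2\del_0$. Define
\[
\Psi_K(y):=-1+\frac1{4\del_0}\int_{-4\del_0}^{4\del_0}g(e^{t^*+u}y)\,du.
\]
Property (1) holds with $C=e^6$. Moreover $\psi_K(t)=2\bar f(t^*+t)-1$, which is nondecreasing and vanishes at $0$.

Put $x=(|t|\wedge1)/\del_0$. By the first part of \eqref{tails}, $\bar f'\ge3/(32\del_0)$ on $[-3\del_0,3\del_0]$, so $|\psi_K(t)|\ge\frac3{16}(1\wedge x)$. If $x\ge12$, the averaging window is at distance at least $|t|/2$ from the origin, and the second part of \eqref{tails} gives $|\psi_K(t)|\ge1-1/x$. Together these give $|\psi_K(t)|\ge x/(x+64)$ for all $t$, which is property (2).\qed

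\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

\subsection{Introductory remarks}\label{sec:loc}
The tightness and convergence statements in this and the next appendix are unaffected by a change of the model on an event of small probability. When proving them we may therefore assume, by stopping, that $\lx$, $\cx-\cx_0$, $\mu$ and the process $|b'|+|c'|+\int|x|^2F'(dx)$ are bounded by a constant.

Write $\sigma(x)=S(x,\tz)^{1/2}$, and for $s\ge t$ let $X^t_s:=\lx_t+\cx_s-\cx_t$. Until the first jump of $J'$ after $t$, the processes $X^t$ and $\lx$ coincide, and so do the stochastic integrals of $\sigma(X^t)$ and $\sigma(\lx)$ started at $t$. For $k\ge2$,
\begin{equation}\label{incr}
E\Big[\sup_{t\le s\le t'}|X^t_s-\lx_t|^k\,\Big|\,\mcf_t\Big]\lesssim t'-t.
\end{equation}

For $\theta\in\bT$ and $|u|\le1$, let
\[
F(x,\theta,u)=(F_v)_v:=\int_0^1\p_\theta\ell\big(x,\tz+s(\theta-\tz)\big)[u]\,ds.
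\]
For $\theta\ne\tz$ and $u=(\tz-\theta)/|\tz-\theta|$, we have $\ell(x,\tz)-\ell(x,\theta)=|\theta-\tz|F$. The weights in $\tau(x,y;\tz,\theta)$ are then $F_v/(|F|_1+1/\log K)$. Through this formula we regard $\tau(x,y):=\tau(x,y;\tz,\theta)$ as a function of the free parameter $(\theta,u)\in\bT\times\{|u|\le1\}$. Proposition \ref{prop:block}(1) gives two facts for $x$ in a fixed ball.
\begin{itemize}
\item[(T1)] $|\tau(x,y)-\tau(x,y')|\le\frac2K\sum_i1\wedge(C|y_i-y'_i-c|)$ for every $c\in\R^d$.
\item[(T2)] $\tau(x,y)$ is Lipschitz in $(x,\theta,u)$ with constant $C(\log K+\max_i|y_i|)$.
\end{itemize}
When $y$ is a Gaussian walk with step covariance $S(x,\tz)$, the mean of $\tau(x,y)$ is
\[
\bar\tau(x):=\sum_v\frac{F_v}{|F|_1+1/\log K}\,\psi_K\big(|\theta-\tz|F_v/2\big).
\]
We put $\mbbg_K(\theta):=T^{-1}\int_0^T\bar\tau(\lx_t)dt$.

\subsection{Removing the contamination}

\begin{lem}\label{lem:T}
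There is a tight sequence $(\xi_n)$ such that, for all $K\in\mck_n$ and $\theta\ne\tz$,
\[
\mbbt_K(\tz,\theta)\ge\mbbg_K(\theta)-2M_n/n-\xi_nK^{3/2}\ve_n.
\]
\end{lem}

\begin{proof}
Fix $K\in\mck_n$, so that $K\le n^{1/4}$. Write $s_b=t_{bK}$ and $x_b=\lx_{s_b}$. Introduce the ideal block $y^\circ_b=(h^{-1/2}\sigma(x_b)(w_{t_j}-w_{s_b}))_{j\in I_b}$ and the variables
\begin{gather*}
\Lambda_b:=\log K+\max_j|y^\circ_{b,j}|,\qquad O_b:=\sup_{s_b\le s\le s_{b+1}}|\cx_s-\cx_{s_b}|,\\
V_b:=h^{-1/2}\sup_{s_b\le s\le s_{b+1}}\Big|\int_{s_b}^s\mu_t\,dt+\int_{s_b}^s\{\sigma(X^{s_b}_t)-\sigma(x_b)\}dw_t\Big|.
\end{gather*}
By Doob's inequality and \eqref{incr}, $\|\Lambda_b\|_k\lesssim\sqrt K$ for every $k$, $\|O_b\|_2\lesssim\sqrt{Kh}$, and $EV_b\lesssim K\sqrt h$. Let $k_b$ be the number of spiked indices in $I_b$. Let $N'_b$ and $Q_{n,b}$ be the contributions of $(s_b,s_{b+1}]$ to $N'$ and $Q_n$.

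Suppose that $N_b'=0$ and that $j\in I_b$ is not spiked. Then $|X_{t_j}-x_b|\le O_b$. We apply (T1) with $c=h^{-1/2}\ly_{s_b}$, and then (T2), to get
\[
\tau(X_{t_j},y_b)\ge\alpha_b:=\tau(x_b,y_b^\circ)-2k_b/K-C\big(V_b+\Lambda_bO_b+Q_{n,b}+N'_b\big).
\]
Since $\alpha_b\le1-2k_b/K$, at least $(K-k_b)+(k_b+1)=K+1$ of the numbers \eqref{median} are at least $\alpha_b$. Hence $A_b(\tz,\theta)\ge\alpha_b$. For $C\ge2$ this inequality is trivial when $N_b'\ge1$. Also, $\sum_b2k_b/(NK)\le2M_n/n+CK/n$.

Next consider
\[
\mathbb M(\theta,u):=N^{-1}\sum_b\big\{\tau(x_b,y^\circ_b)-E[\tau(x_b,y_b^\circ)|\mcf_{s_b}]\big\}.
\]
By (T2) and Burkholder's inequality, $\mathbb M$ is bounded and Lipschitz as a map into $L^k$, with constant $C\sqrt{K/N}$. Kolmogorov's continuity criterion with $k>2p$ gives $E\sup|\mathbb M|\lesssim\sqrt{K/N}\lesssim K/\sqrt n$.

The conditional expectations above equal $\bar\tau(x_b)$. By (T2), $\bar\tau$ is Lipschitz in $x$ with constant $C\sqrt K$. Hence
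\[
\Big|\frac1N\sum_b\bar\tau(x_b)-\mbbg_K(\theta)\Big|\lesssim\frac{\sqrt K}N\sum_bO_b+\frac{1+N'}N.
\]

Collecting the estimates, we find variables $\xi_{n,K}\ge0$ with $E\xi_{n,K}\le C$ such that, for all $\theta\ne\tz$,
\[
\mbbt_K(\tz,\theta)\ge\mbbg_K(\theta)-\frac{2M_n}n-\frac{K\xi_{n,K}}{\sqrt n}-\frac{CK(Q_n+N')}n.
\]
Since $K$ runs over powers of two, $\xi_n:=\sum_KK^{-1/2}\xi_{n,K}+C(Q_n+N')/(n\ve_n)$ is tight by Assumption \ref{A4}.
\end{proof}

\subsection{The signal}
Let $\mathcal U=\{(\theta,u):\theta\in\bT,\ |u|=1,\ \tz-\theta=|\tz-\theta|u\}$, a compact set. For $\kappa\ge0$ put
\[
\pi_\kappa:=\inf_{(\theta,u)\in\mathcal U}\frac1T\Leb\{t:|F(\lx_t,\theta,u)|_1>\kappa\}.
\]

\begin{lem}\label{lem:signal}
Almost surely, $\pi_\kappa\uparrow\pi^\star>0$ as $\kappa\downarrow0$. For all $\kappa,R>0$ there is a constant $C_1$ such that, on $\{\sup_t|\lx_t|\le R\}$ and for all $K\in\mck_n$ and $\theta\ne\tz$,
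\[
\mbbg_K(\theta)\ge\pi_\kappa\frac z{z+C_1},\qquad z:=|\theta-\tz|\log K.
\]
\end{lem}

\begin{proof}
By the injectivity properties of $S\mapsto\ell$, we have $\pi_0=\pi^\star$. By Fatou's lemma, the function minimized in $\pi_\kappa$ is lower semicontinuous on $\mathcal U$. So the infimum $\pi_0$ is attained, and it is positive by Assumption \ref{A3}. As $\kappa\downarrow0$ these functions increase to the one for $\kappa=0$. By compactness their minima converge.

Since $|\theta-\tz||F_v|$ is bounded, Proposition \ref{prop:block}(2) and the Cauchy--Schwarz inequality give
\[
\bar\tau(x)\ge\frac1{|F|_1+1/\log K}\sum_v\frac{F_v^2}{|F_v|+C/z}\ge\frac{|F|_1}{|F|_1+1/\log K}\cdot\frac{|F|_1}{|F|_1+C/z}.
\]
Now $1/\log K\le1\wedge(C/z)$, because $\Theta$ is bounded. So the right-hand side is at least $z/(z+C_1)$ when $|F|_1>\kappa$, and it is always nonnegative.
\end{proof}

\subsection{Conclusion}
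Choose $R$ large and $\kappa$ small, so that the event
\[
\Big\{\sup_t|\lx_t|\le R,\quad\xi_n\le R,\quad\pi_\kappa\ge\pi^\star-\gamma/2\Big\}
\]
has probability as close to one as we wish, uniformly in $n$. We work on this event, put $\mathfrak m=M_n/n$, and suppose that $2\mathfrak m\le\pi^\star-\gamma$. Then $\pi_\kappa\ge2\mathfrak m+\gamma/2$. By Lemma \ref{lem:signal},
\begin{equation}\label{margin}
\mbbg_K(\theta)-2\mathfrak m\ge\frac{\gamma z/2-2C_1\mathfrak m}{z+C_1}\ge\frac\gamma8\Big(1\wedge\frac z{C_1}\Big)\qquad\text{if }z\ge8C_1\mathfrak m/\gamma.
\end{equation}

Let $K_0$ be the least power of two not below $\max\{K_*,R^2,(\mathfrak m/\ve_n)^{1/3}\}$. Then $K_0^2\ve_n\lesssim\ve_n+\mathfrak m^{2/3}\ve_n^{1/3}$. This bound is at most $C(\ve_n+\mathfrak m)$, and it tends to zero uniformly in $\mathfrak m\le1$. In particular $K_0\in\mck_n$ for large $n$.

Put $\varrho=C_2(\mathfrak m+\ve_n)/\log K_0$ with a large constant $C_2$, and let $|\theta-\tz|>\varrho$. For large $n$ and all $K\ge K_0$ in $\mck_n$, the bound \eqref{margin} applies and exceeds $2K_0^2\ve_n$. Since $\xi_n\le K^{1/2}$, Lemma \ref{lem:T} gives
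\[
\mbbt_K(\tz,\theta)>2K_0^2\ve_n-K^2\ve_n.
\]
So $\tz$ beats every such $\theta$. It follows that $\mathcal R(\tz)\le\varrho$, while $\mathcal R(\theta)>\varrho$ whenever $|\theta-\tz|>\varrho$. Therefore $|\pil-\tz|\le\varrho$.

Finally, $\log K_0\ge c\log(e+\mathfrak m/\ve_n)$, so $\varrho\lesssim r_n(M_n,q_n)$. The last claim of the theorem follows from $\pi^\star>0$ by taking $\gamma$ small.\qed

\section{Proof of Theorem \ref{thm:amn}}\label{app:amn}

We use the reduction and the notation of Section \ref{sec:loc}.

\subsection{Properties of the summands}
Let $\mathsf t_k=\tr(S^{-1}\p_{\theta_k}S)$ and $\mathsf a_k=(S^{-1}(\p_{\theta_k}S)S^{-1})[y^{\otimes2}]$. In the density-power and the H\"older-based case, $\p_{\theta_k}\zeta$ equals, respectively,
\[
\frac{\mathsf d^{-\lam/2}}2\Big\{(\mathsf a_k-\mathsf t_k)\mathsf e+\frac{\lam\,\mathsf t_k}{(1+\lam)^{1+d/2}}\Big\},\qquad
\frac{\mathsf d^{-\lam/(2+2\lam)}}2\Big(\mathsf a_k-\frac{\mathsf t_k}{1+\lam}\Big)\mathsf e.
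\]
Both are even in $y$. Since $\mathsf e\,\phi(y;S)=(1+\lam)^{-d/2}\phi(y;S/(1+\lam))$, both have mean zero under $\phi(\cdot;S)$. Differentiating this identity in $\theta$ shows that $-\p_{\theta_k}\p_{\theta_l}\zeta$ and $\frac12(\mathsf a_l-\mathsf t_l)\p_{\theta_k}\zeta$ have the same mean. As in \cite{EM}, this gives
\begin{equation}\label{Gamma}
\Gamma_{0,kl}(\lam)=\frac{(1+\lam)^{-2-d/2}}{2T}\int_0^T(\det S^\star_t)^{-\alpha}\Big\{\tr(\Xi_{t,k}\Xi_{t,l})+\frac{\iota\lam^2}2\tr(\Xi_{t,k})\tr(\Xi_{t,l})\Big\}dt,
\end{equation}
with $(\alpha,\iota)=(\lam/2,1)$ and $(\lam/(2+2\lam),0)$, respectively. So $\Gamma_0(\lam)$ is positive definite because $\mci$ is.

For $k=1,2$, the derivative $\p_\theta^k\zeta$ is a finite linear combination of terms $1$, $\mathsf p(\sqrt\lam y)\mathsf e$ and $y_ay_b\,\mathsf p(\sqrt\lam y)\mathsf e$, where $\mathsf p$ is a polynomial. The coefficients are bounded for bounded $x$ and $\lam$. Hence
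\begin{equation}\label{zeta}
|\p_\theta^k\zeta|+|\p_y\p_\theta^k\zeta|\lesssim\lam^{-1},\qquad|\p_y^l\p_\theta^k\zeta|\lesssim(1+|y|)^{(2-l)_+}\quad(0\le l\le3).
\end{equation}

\subsection{Removing the contamination}
Put $\sigma_{j-1}=\sigma(\lx_{t_{j-1}})$ and $Z_j=h^{-1/2}\D_jw$. Let
\[
R_j:=h^{-1/2}\Big(\int_j\mu_s\,ds+\int_j\{\sigma(X^{t_{j-1}}_s)-\sigma_{j-1}\}dw_s\Big).
\]
By \eqref{incr}, $E|R_j|^k\lesssim h$ for $k\ge2$. Define
\[
\mbbh_n^\circ(\theta):=\sum_{j=1}^n\zeta(\lx_{t_{j-1}},\sigma_{j-1}Z_j+R_j,\theta;\lam_n).
\]

By \eqref{cond}, $M_n<\sqrt n$ with probability tending to one, and then $\hat R_n\le1+\sup_t|\lx_t|$. By right-continuity, $|\lx_t|>\sup_{s<T}|\lx_s|-1$ on some time interval. So also $\hat R_n\ge\sup_{s<T}|\lx_s|$ with probability tending to one.

On these events, the $j$th summands of $\mbbh_n$ and $\mbbh_n^\circ$ differ only by the shift $h^{-1/2}\D_jJ$ in $y$, except for at most $2M_n+N'$ indices $j$. The first part of \eqref{zeta} gives
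\begin{equation}\label{clean}
\sup_\theta|\p_\theta^k(\mbbh_n-\mbbh_n^\circ)(\theta)|\lesssim\frac{M_n+Q_n+N'}{\lam_n}=o_p(\sqrt n),\qquad k=1,2.
\end{equation}

\subsection{Limit theorems}
For $k=1,2$, uniformly in $\theta$,
\begin{equation}\label{lln}
\frac1n\p_\theta^k\mbbh_n^\circ(\theta)\cip\frac1T\int_0^T\!\!\int\p_\theta^k\zeta(\lx_t,y,\theta;\lam)\,\phi(y;S_t^\star)\,dy\,dt.
\end{equation}
Indeed, \eqref{zeta} allows us to drop $R_j$. For fixed $\theta$, centering the summands leaves a martingale of order $n^{-1/2}$ and a Riemann sum. Uniformity follows because $\p_\theta^k\zeta/(1+|y|^3)$ is uniformly continuous for bounded $x$ and $\lam$.

We next prove that
\begin{equation}\label{clt}
n^{-1/2}\p_\theta\mbbh_n^\circ(\tz)\scl\Sigma_0(\lam)^{1/2}\eta.
\end{equation}
Let $f_j(y)=\p_\theta\zeta(\lx_{t_{j-1}},y,\tz;\lam_n)$. By \eqref{zeta},
\[
f_j(\sigma_{j-1}Z_j+R_j)=f_j(\sigma_{j-1}Z_j)+g_j(Z_j)[R_j]+O(|R_j|^2),\qquad g_j(z):=(\p_yf_j)(\sigma_{j-1}z).
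\]
After summation and division by $\sqrt n$, the last term is negligible. So is the martingale part of the middle term, because $E|g_j(Z_j)[R_j]|^2\lesssim\sqrt h$.

For the compensator of the middle term we use scalar notation; in general one sums over coordinates. The martingales $U^{(k)}_s=E[\p_z^kg_j(Z_j)|\mcf_s]$, $s\in[t_{j-1},t_j]$, satisfy $dU^{(k)}=h^{-1/2}U^{(k+1)}dw$ for $k=0,1$. The martingale $U^{(0)}$ is bounded in $L^2$, and $U^{(1)}$ and $U^{(2)}$ are bounded. Since $g_j$ is odd, $U^{(0)}$ and $U^{(2)}$ start from zero. Let $\nu_s=d\langle\cx,w\rangle_s/ds$, which is bounded. It\^o's isometry and a Taylor expansion of $\sigma$, with \eqref{incr}, give
\begin{align*}
E^{j-1}[g_j(Z_j)R_j]&=h^{-1/2}\int_jE^{j-1}[U^{(0)}_s\mu_s]ds+h^{-1}\int_jE^{j-1}\big[U^{(1)}_s\{\sigma(X_s^{t_{j-1}})-\sigma_{j-1}\}\big]ds,\\
E^{j-1}\big[U^{(1)}_s\{\sigma(X_s^{t_{j-1}})-\sigma_{j-1}\}\big]&=\p_x\sigma(\lx_{t_{j-1}})\,h^{-1/2}\int_{t_{j-1}}^sE^{j-1}[U^{(2)}_t\nu_t]dt+O(h).
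\end{align*}
As $U^{(0)}$ and $U^{(2)}$ are conditionally centered, it follows that
\[
\sum_jE\big|E^{j-1}[g_j(Z_j)R_j]\big|\lesssim1+h^{-1/2}\sum_j\int_j\big(\|\mu_s-E^{j-1}\mu_s\|_2+\|\nu_s-E^{j-1}\nu_s\|_2\big)ds.
\]
The last sum tends to zero, since bounded progressive processes are $L^2(dt\otimes P)$-limits of bounded continuous adapted ones. So the compensator is $o_p(\sqrt n)$.

It remains to treat $\chi_j=n^{-1/2}f_j(\sigma_{j-1}Z_j)$. By Jacod's theorem \cite[Theorem IX.7.28]{JS}, a sum of martingale differences $\chi_j$ converges stably to $(\int_0^Tv_sds)^{1/2}\eta$ under the following three conditions:
\begin{itemize}
\item $\sum_{t_j\le t}E^{j-1}\chi_j^{\otimes2}\cip\int_0^tv_sds$ for each $t$;
\item $\sum_jE^{j-1}|\chi_j|^4\cip0$;
\item $E^{j-1}[\chi_j\D_jL]=0$ when $L$ is a component of $w$ or a bounded martingale orthogonal to $w$.
\end{itemize}
The first is the convergence of a Riemann sum, with $\int_0^Tv_sds=\Sigma_0(\lam)$. The second follows from \eqref{zeta}. The third holds because $f_j$ is even and $\chi_j$ is a stochastic integral with respect to $w$. This proves \eqref{clt}.

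\subsection{Conclusion}
Write $\D_n=n^{-1/2}\p_\theta\mbbh_n(\tz)$ and $\hat u_n=\sqrt n(\tes-\tz)$. Theorem \ref{thm:rate} gives $\pil-\tz=O_p(\ve_n)$. So $\tes$ is consistent and, with probability tending to one, the set over which we maximize contains the ball of radius $a_n\ve_n/2$ around $\tz$. On this event, by \eqref{clean} and \eqref{lln},
\[
0\le\mbbh_n(\tes)-\mbbh_n(\tz)=\D_n[\hat u_n]-\tfrac12\{\Gamma_0(\lam)+o_p(1)\}[\hat u_n^{\otimes2}].
\]
Hence $\hat u_n=O_p(1)$. As $\sqrt n\,a_n\ve_n\to\infty$, the maximizer is an interior point with probability tending to one. Expanding $\p_\theta\mbbh_n(\tes)=0$ gives $\hat u_n=\Gamma_0(\lam)^{-1}\D_n+o_p(1)$, and \eqref{clean} and \eqref{clt} yield the limit.

If $\max_j|X_{t_j}|=O_p(1)$, then \eqref{clean} also holds without the indicators in \eqref{H}. By \eqref{lln} with $k=1$, $n^{-1}\{\mbbh_n(\theta)-\mbbh_n(\tz)\}$ converges uniformly in $\theta$. The limit is minus the time average of a positive multiple of the density-power or H\"older divergence between $N(0,S^\star_t)$ and $N(0,S(\lx_t,\theta))$, or of the Kullback--Leibler divergence if $\lam=0$. These divergences are nonnegative and vanish only for equal laws; see \cite{BHHJ} and \cite[Section 3]{EM}. By Assumption \ref{A3} the global maximizer is therefore consistent, and the preceding argument applies to it.\qed

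\section{Proof of Theorem \ref{thm:low}}\label{app:low}

Fix $\theta_1\in\Theta$ and put $\del=|\theta_1-\tz|$. Under $\theta_i$, $i=0,1$, the uncontaminated observations divided by $\sqrt h$ form a walk $(Z_j)$ with $Z_0=0$ and independent centered Gaussian steps. We denote the density of the $j$th step by $\phi^i_j$. The eigenvalues of its covariance lie in $[c,C]$, and the covariances for $i=0$ and $i=1$ differ by at most $C\del$.

A \emph{rule} produces reports $y_1,y_2,\dots$, where $y_j$ depends on $Z_1,\dots,Z_j$ and on independent randomization. The rule may depend on $i$. A report $y_j\ne Z_j$ corresponds to an adapted spike.

\subsection{Hiding a change of parameter}
The following rule couples maximally, at each step, the two predictive laws of the true position.

\begin{lem}\label{lem:mask}
There are constants $C_0,c_0>0$ with the following property. Let $k\ge1$ and $C_0\del\log(ek)\le\bar e\le1/2$. Then there are rules for $k$ steps such that:
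\begin{enumerate}
\item $(y_1,\dots,y_k)$ has the same density $\Lambda$ for $i=0$ and $i=1$, and its $j$th transition density is at least $(1-\bar e)\min_i\phi_j^i(y_j-y_{j-1})$, where $y_0=0$;
\item given $y_1,\dots,y_j$, the variable $Z_j$ equals $y_j$ with probability $1-e_j$, and its remaining law has a density $\nu^i_j$, whose mass $e_j\le\bar e$ does not depend on $i$;
\item the variable $V^i:=\int\nu_k^i(y_k+a)\exp(c_0|a|^2/k)\,da$ satisfies $\|V^i\|_{L^2(\Lambda)}\lesssim\bar e$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi^i_{j-1}$ be the conditional law of $Z_{j-1}$ given the reports so far; $\Pi^i_0$ is the point mass at $0$. The conditional density of $Z_j$ given these reports is $f^i_j=\Pi^i_{j-1}*\phi^i_j$. Put
\[
b_j:=f^0_j\wedge f^1_j,\qquad\nu^i_j:=f^i_j-b_j,\qquad e_j:=\int\nu_j^i=1-\int b_j<1.
\]
Having seen $Z_j$, report it with probability $b_j(Z_j)/f^i_j(Z_j)$. Otherwise report an independent draw from the density $b_j/(1-e_j)$. The conditional joint law of $(y_j,Z_j)$ is then
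\[
\frac{b_j(y)}{1-e_j}\,dy\,\big\{(1-e_j)\mathsf D_y(dz)+\nu^i_j(z)dz\big\},
\]
where $\mathsf D_y$ is the point mass at $y$. So $y_j$ has the same conditional law for both $i$, and $\Pi^i_j=(1-e_j)\mathsf D_{y_j}+\nu^i_j$. Also $b_j\ge(1-e_{j-1})\min_i\phi^i_j(\cdot-y_{j-1})$.

The point masses cancel in the difference, so
\[
\Pi^1_j-\Pi^0_j=\nu^1_j-\nu^0_j=f^1_j-f^0_j=(\Pi^1_{j-1}-\Pi^0_{j-1})*\phi^1_j+\Pi^0_{j-1}*(\phi^1_j-\phi^0_j).
\]
By iteration,
\begin{equation}\label{duhamel}
\nu^1_j-\nu^0_j=\sum_{l=1}^j\Pi^0_{l-1}*\varkappa_{l,j},\qquad\varkappa_{l,j}:=(\phi^1_l-\phi^0_l)*\phi^1_{l+1}*\dots*\phi^1_j.
\end{equation}
Here $\varkappa_{l,j}$ is the difference of two centered Gaussian densities whose covariances are of order $j-l+1$ and differ by at most $C\del$. Differentiating along the segment between these covariances gives, for small $c_0$ and $j\le k$,
\[
\int|\varkappa_{l,j}(z)|\,e^{3c_0|z|^2/k}dz\lesssim\frac\del{j-l+1}.
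\]
The densities $\nu^0_j$ and $\nu^1_j$ are mutually singular, so $2e_j=\|\nu^1_j-\nu^0_j\|_1\lesssim\del\log(ek)$. This proves (1) and (2).

For (3), use $\nu_k^i\le|\nu^1_k-\nu^0_k|$, \eqref{duhamel}, and $|z-y_k|^2\le3(|z-x|^2+|x|^2+|y_k|^2)$ to get
\[
V^i\lesssim e^{3c_0|y_k|^2/k}\sum_{l=1}^k\frac\del{k-l+1}\int e^{3c_0|x|^2/k}\,\Pi^0_{l-1}(dx).
\]
For small $c_0$ we have $E\,e^{12c_0|Z_l|^2/k}\le C$ for $l\le k$. By Jensen's inequality, each integral on the right is bounded in $L^4(\Lambda)$. So is the first factor, because $Z_k=y_k$ with conditional probability at least $1/2$. The Cauchy--Schwarz inequality now gives (3).
\end{proof}

\subsection{Returning to the true path}
We apply the rule on blocks of length $K$. At the end of each block the reported and the true positions must be brought together. This can be done by a jump, or by further spikes at a small cost in total variation.

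\begin{lem}\label{lem:blocks}
Let $K\ge1$ and $\bar e:=C_0\del\log(eK)\le1/2$, with $C_0$ large enough.
\begin{enumerate}
\item There are adapted contaminations under $\tz$ and $\theta_1$ that give the same law of the sample. The expected number of spikes is at most $n\bar e$, and that of jumps is at most $n\bar e/K$. There are no spikes if $K=1$, and no jumps if $K>n$.
\item If $K\le n$ and $K\bar e\le1/2$, there are adapted contaminations without jumps, with $EM_n\lesssim n\bar e$, for which the two laws of the sample are within total variation distance $C\del\sqrt{n/K}\log^2(eK)$.
\end{enumerate}
In both cases the numbers of spikes and jumps in different blocks are independent.
\end{lem}

\begin{proof}
(1) Run the rule of Lemma \ref{lem:mask} afresh on each block of $K$ steps. If the report at a time $j\in K\mathbb N$ is false, realize the discrepancy by a jump of $J$ at $t_j$ instead of a spike. The next block then starts from the reported position.

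(2) It suffices to treat one block; a shorter last block is handled in the same way. Let $A$ be a large constant and $R_0=K$. As long as $R_{l-1}\ge A$, let $k_l=\lfloor R_{l-1}/A\rfloor$ and $R_l=R_{l-1}-k_l$. Then
\[
(A-1)k_l\le R_l\le\big(1-1/(2A)\big)R_{l-1}.
\]
So there are $L\lesssim\log(eK)$ stages, and $\sum_lR_l\lesssim K$.

In stage $l$, run the rule of Lemma \ref{lem:mask} for $k_l$ steps. If its last report is true, go on to the next stage. Otherwise let $a$ be the true position minus the reported one, and add $-a(1-j/R_l)$ to the true position at the $j$th of the remaining $R_l$ steps. If all the stages are passed, report the last $R_L<A$ steps truthfully. In every case the block ends with a true report, so the blocks of reported increments are independent. The expected number of spikes in a block is at most $\bar e(K+\sum_lR_l)\lesssim K\bar e$.

Let $\Lambda_l$, $e^{(l)}$ and $\nu^{i,(l)}$ be the quantities $\Lambda$, $e_k$ and $\nu_k^i$ of stage $l$, the last one centered at the final report of that stage. The density of the reported increments $(x_j)$ is $p^i=p^i_*+\sum_{l\le L}p^i_l$, where
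\begin{align*}
p^i_*&=\prod_{l\le L}\Lambda_l(1-e^{(l)})\prod_{j>K-R_L}\phi^i_j(x_j),\\
p^i_l&=\prod_{l'<l}\Lambda_{l'}(1-e^{(l')})\cdot\Lambda_l\int\nu^{i,(l)}(a)\prod_{j>K-R_l}\phi^i_j(x_j-a/R_l)\,da.
\end{align*}
Write $H(p,p')=\|\sqrt p-\sqrt{p'}\|_2$. The functions $p^0_*$ and $p^1_*$ differ only in fewer than $A$ Gaussian factors, so $H(p^0_*,p^1_*)\lesssim\del$. Further,
\[
H(p^i,p^i_*)\le\sum_l\big\|p^i_l/\sqrt{p^i_*}\big\|_2.
\]

By Lemma \ref{lem:mask}(1) and $K\bar e\le1/2$, the product of the factors of $p^i_*$ that come after stage $l$ is at least $\frac14\prod_{j>K-R_l}\min_{i'}\phi^{i'}_j(x_j)$. We have $\min_{i'}\phi_j^{i'}(x)\ge e^{-C\del(1+|x|^2)}\phi^i_j(x)$, and $\del$ is small because $C_0$ is large. A Gaussian integration gives
\[
\int\frac{\phi^i_j(x-a')^2}{\min_{i'}\phi^{i'}_j(x)}dx\le\exp(C\del+C|a'|^2),\qquad a'\in\R^d.
\]
We use this with $a'=a/R_l$ for each of the last $R_l$ variables. Minkowski's inequality and $K\del\lesssim1$ then yield
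\[
\big\|p^i_l/\sqrt{p^i_*}\big\|_2\lesssim\Big\|\int\nu^{i,(l)}(a)\,e^{C|a|^2/R_l}da\Big\|_{L^2(\Lambda_l)}\lesssim\bar e.
\]
The last step is Lemma \ref{lem:mask}(3), with $A$ chosen so that $C/(A-1)\le c_0$.

Thus $H(p^0,p^1)\lesssim\del\log^2(eK)$. The squared Hellinger distance is subadditive over the at most $2n/K$ independent blocks, and $H$ dominates the total variation distance.
\end{proof}

\subsection{Conclusion}
To obtain members of $\mathcal A_n(m,q)$, we stop contaminating just before one of the two budgets would be exceeded. This preserves adaptedness. It changes the sample only on the event that the original contamination exceeds a budget.

\smallskip
\textit{Proof of (1).} Take $\del=2c\,r_n(m,q)$ with a small constant $c$. We distinguish five cases.
\begin{itemize}
\item If $m\vee q\le\sqrt n$, use no contamination. The total variation distance is at most $C\sqrt n\,\del\le Cc$.
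\item If $q>\sqrt n$ and $m\le q$, use Lemma \ref{lem:blocks}(1) with $K=1$. Then $\bar e\le Ccq/n$.
\item If $m>q>\sqrt n$, use Lemma \ref{lem:blocks}(1) with $K=\lceil m/q\rceil$.
\item If $q\le\sqrt n$ and $m\ge n^{0.55}$, use Lemma \ref{lem:blocks}(1) with $K=n+1$.
\item If $q\le\sqrt n<m<n^{0.55}$, use Lemma \ref{lem:blocks}(2) with $K=\lceil m^4/n^2\rceil\le\lceil n^{0.2}\rceil$.
\end{itemize}
In the last three cases $\log(eK)\lesssim\log\{e+m/(q+\sqrt n)\}$, so $\bar e\le Ccm/n$. In the last case $K\bar e\le Cc$, and the total variation bound is at most
\[
Cc\,\frac m{\sqrt{nK}}\log(eK)\le Cc\,K^{-1/4}\log(eK)\le Cc.
\]
In every case the expected numbers of spikes and jumps are at most $Ccm$ and $Ccq$. By Markov's inequality, a budget is exceeded with probability at most $Cc$. So for small $c$ the two laws of the sample are within total variation distance $1/2$. Under one of them, $\tilde\theta$ is at distance at least $\del/2$ from the true value with probability at least $1/4$.

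\smallskip
\textit{Proof of (2).} Suppose that such estimators exist. Along a subsequence, $q_n\ge b\sqrt n$ or $m_n\ge b\sqrt n$ for some $b>0$. Take $\theta_1=\tz+u/\sqrt n$. The limit laws of $\sqrt n(\tilde\theta_n-\tz)$ under $\tz$ and $\theta_1$ are $N_p(0,V)$ and $N_p(u,V)$. Hence the total variation distance between the two laws of the sample has lower limit at least $c_V|u|$ for $|u|\le1$, where $c_V>0$ depends only on $V$.

If $q_n\ge b\sqrt n$, use Lemma \ref{lem:blocks}(1) with $K=1$. If $m_n\ge b\sqrt n$, use Lemma \ref{lem:blocks}(2) with a fixed $K$ so large that $CK^{-1/2}\log^2(eK)<c_V$. Choose $u\ne0$ so small that the expected number of contaminations is at most $b\sqrt n/2$. This number is a sum of independent terms in $[0,K]$, so by Chebyshev's inequality the budget is exceeded with probability tending to zero. The total variation distance then has upper limit less than $c_V|u|$, a contradiction.

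\smallskip
\textit{Proof of (3).} Under $\tz$, replace the records with $j>n/2$ by those of an independent path generated under $\theta_1$. Under $\theta_1$, replace the records with $1\le j\le n/2$ by those of an independent path generated under $\tz$. Each operation uses at most $\lceil n/2\rceil\le m$ spikes, and the two samples have the same law.\qed

\end{document}
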